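# Temperature Distance, Entropy Distance, and the Optimal Bound on Black Hole Field Excursions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how far the moduli can travel between infinity and the horizon of a black hole with given mass $M$, entropy $\mathcal S$ and temperature $\mathcal T$. The analysis covers four-dimensional two-derivative gravity with any moduli space, any abelian gauge couplings and any charges. From $M,\mathcal S,\mathcal T$ we build a temperature distance $\Delta_{\mathcal T}$ and an entropy distance $\Delta_{\mathcal S}$. For every stationary axisymmetric black hole, the horizon average of the field distance obeys $\Delta\le\Delta_*\le\sqrt{2\Delta_{\mathcal T}\Delta_{\mathcal S}}+\sqrt2$, where $\Delta_*(\Delta_{\mathcal T},\Delta_{\mathcal S})$ is given in closed parametric form. For static black holes, $\Delta_*$ is the exact supremum over all theories, and it implies $M\ge2\mathcal S\mathcal T\cosh(\sqrt2\,\Delta)$. The bound is invariant under a thermodynamic duality exchanging the two distances. When the gauge couplings vary at a bounded rate, we also obtain a lower bound in spherical symmetry. In the $STU$ model we show that limits at fixed $\mathcal S\mathcal T^2$ are at finite distance.

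## 1 Introduction

According to the Swampland Distance Conjecture [2], a long displacement of the moduli brings down a tower of states. Charged black holes produce such displacements inside a fixed vacuum, so their thermodynamics may record how far the moduli have moved. Building on [3], Cribiori, Dierigl, Gnecchi, Lüst and Scalisi [1] studied this question for explicit spherical solutions of Einstein-Maxwell-dilaton theory and of the $STU$ model. They associated infinite field distance with several boundary regions of the $\mathcal T$–$\mathcal S$ plane, and proposed notions of entropy distance, temperature distance and thermodynamic duality. Rotation was left open.

Several related results are known. Logarithmic limits on spatial field variations were derived in restricted settings, or conjectured, in [4–6]. Exponential relations between distance and mass were found for families of BPS black holes in [7], and between distance and temperature for black branes in [8]. Two general bounds are closest to this paper:

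- Heidenreich and Lotito [9] bound sharply the distance that a spherical black hole covers in regions where its charge function is no smaller than at infinity. Motion towards smaller charge, which produces the long excursions, is not restricted.
- Herderschee and Wall [10] prove $\sqrt2\,\Delta\le|\log(\theta_2/\theta_1)|$, in our units, along a null congruence of expansion $\theta$. This bound diverges when one endpoint is sent to infinity. Between a spherical horizon and a radius of order $M$ it gives $(\Delta_{\mathcal T}+\Delta_{\mathcal S})/\sqrt2$, up to a constant.

Here we replace this arithmetic mean by the geometric mean, find the exact optimum for the whole exterior, and include rotation. The method is to average the Einstein equations over the angles. This gives three sum rules, which we combine so as to compare an arbitrary black hole with an explicit family. The thermodynamic limits are then classified as follows.

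- **Both distances bounded.** The field distance is bounded in every theory, however large or small $\mathcal S$ and $\mathcal T$ become.
- **One distance diverges.** The field distance grows at most like its square root. This includes $\mathcal T\to0$ at finite $M$ and $\mathcal S$.
- **Both distances diverge.** The field distance grows at most like $\sqrt{2\Delta_{\mathcal T}\Delta_{\mathcal S}}$. Single-charge dilaton black holes attain this rate for every non-zero coupling.

Section 2 defines the distances and states the bound. Section 3 gives the solutions that approach it, and Section 4 proves it. Section 5 treats supergravity and dualities, and corrects a conclusion of [1]. Section 6 concludes. The field equations are derived in the Appendix.

## 2 Temperature distance and entropy distance

### 2.1 Stationary black holes coupled to moduli

We set $G_N=\hbar=1$ and consider

$$
\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big(R-G_{ij}\,\partial\phi^i\!\cdot\partial\phi^j-f_{\Lambda\Sigma}\,F^\Lambda_{\mu\nu}F^{\Sigma\mu\nu}+\vartheta_{\Lambda\Sigma}\,F^\Lambda_{\mu\nu}\tilde F^{\Sigma\mu\nu}\Big).\tag{2.1}
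$$

The couplings are arbitrary smooth functions of $\phi$, with $G$ and $f$ positive definite. Distances $d(\cdot,\cdot)$ are measured with $G$, before any quotient by dualities. They are in reduced Planck units, as in [1].

By a black hole we mean an asymptotically flat, stationary, axisymmetric solution with one non-degenerate horizon, in the standard Weyl–Papapetrou form

$$
ds^2=-\frac D{r^2}dt^2+r^2\Big[e^{2\nu}\Big(\frac{d\xi^2}D+\frac{d\eta^2}{1-\eta^2}\Big)+(1-\eta^2)(d\varphi-\omega\,dt)^2\Big],\qquad D=\xi^2-c^2 .\tag{2.2}
$$

The fields share both symmetries and are smooth for $\xi\ge c>0$, $|\eta|\le1$. Regularity of the axis requires $\nu=0$ at $\eta=\pm1$. At infinity $r=\xi+M+O(\xi^{-1})$, $\nu=O(\xi^{-2})$ and $\phi\to\phi_\infty$, and these expansions can be differentiated. The black hole is *static* if $\omega=0$. It need not be spherical.

On the horizon $\xi=c$, the surface gravity $c\,e^{-\nu}/r^2$ is constant. The area element $r^2e^\nu d\eta\,d\varphi$ is therefore uniform in $\eta$. Writing $\mathcal S=\pi r_h^2$, we have

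$$
r^2e^{\nu}\big|_{\xi=c}=r_h^2,\qquad c=2\mathcal S\mathcal T.\tag{2.3}
$$

Let $\langle\,\cdot\,\rangle=\frac12\int_{-1}^1d\eta$. We define the field distance of the black hole by the area average

$$
\Delta^2=\big\langle d(\phi(c,\eta),\phi_\infty)^2\big\rangle .\tag{2.4}
$$

For a spherical solution this is just $\Delta=d(\phi_h,\phi_\infty)$.

### 2.2 The distance bound

Introduce the length

$$
r_M=2c+s(M-c),\qquad s=\begin{cases}1&\text{static},\\ 3/2&\text{rotating},\end{cases}
$$

and the two distances

$$
\boxed{\ \Delta_{\mathcal T}=\log\frac{r_h}{2c}=-\frac12\log\big(16\pi\mathcal S\mathcal T^2\big),\qquad \Delta_{\mathcal S}=\log\frac{r_M}{r_h}=\frac12\log\frac{\pi r_M^2}{\mathcal S}.\ }\tag{2.5}
$$

The first vanishes for Schwarzschild black holes and the second for Reissner–Nordström black holes. In spherical symmetry their non-negativity is known, from [11] and [12] respectively. We will check it in the present setting as part of the proof.

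When both are positive, define $\alpha,\beta>0$ and $\Delta_*$ by

$$
\boxed{\ e^{\Delta_{\mathcal T}}=\frac{\alpha e^{\beta}+\beta e^{-\alpha}}{\alpha+\beta},\qquad e^{\Delta_{\mathcal S}}=\frac{\beta e^{\alpha}+\alpha e^{-\beta}}{\alpha+\beta},\qquad \Delta_*=\sqrt{2\alpha\beta}.\ }\tag{2.6}
$$

Set $\Delta_*=0$ if either distance vanishes.

**Main result.** *Every black hole of every theory (2.1) has $\Delta_{\mathcal T},\Delta_{\mathcal S}\ge0$ and*

$$
\boxed{\ \Delta\le\Delta_*(\Delta_{\mathcal T},\Delta_{\mathcal S}).\ }\tag{2.7}
$$

*Conversely, fix any $M,\mathcal S,\mathcal T$ for which the two static distances are positive. There are theories (2.1) with spherical black holes that have exactly these $M,\mathcal S,\mathcal T$, and $\Delta$ arbitrarily close to $\Delta_*$.*

### 2.3 Properties of the maximal distance

We first show that (2.6) determines $\alpha$ and $\beta$. Put $\ell=\alpha+\beta$ and $\gamma=\alpha/\ell$. Then

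$$
e^{\Delta_{\mathcal T}+\Delta_{\mathcal S}}=1+4\gamma(1-\gamma)\sinh^2\frac\ell2,\qquad \Delta_{\mathcal T}=\log\big(1+\gamma(e^\ell-1)\big)-\gamma\ell .\tag{2.8}
$$

At a fixed positive sum $\Delta_{\mathcal T}+\Delta_{\mathcal S}$, the first equation determines $\ell(\gamma)$ for $0<\gamma<1$. Along this curve,

$$
\frac{d\ell}{d\gamma}=-\frac{1-2\gamma}{\gamma(1-\gamma)}\tanh\frac\ell2,\qquad \frac{d\Delta_{\mathcal T}}{d\gamma}=2\tanh\frac\ell2-\ell<0 .
$$

As $\gamma\to0$ we have $\gamma\ell\to0$ and $1+\gamma e^\ell\to e^{\Delta_{\mathcal T}+\Delta_{\mathcal S}}$, so $\Delta_{\mathcal S}\to0$. By symmetry, $\Delta_{\mathcal T}\to0$ as $\gamma\to1$. Hence $(\alpha,\beta)\mapsto(\Delta_{\mathcal T},\Delta_{\mathcal S})$ is a diffeomorphism of the open positive quadrant, and $\Delta_*$ is smooth there.

Next, (2.6) and $\log(1+z)\le\sqrt z$ give

$$
\beta\ \ge\ \Delta_{\mathcal T}\ \ge\ \beta-\log\Big(1+\frac\beta\alpha\Big)\ \ge\ \beta\Big(1-\frac1{\sqrt{\alpha\beta}}\Big).
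$$

The same holds for $\Delta_{\mathcal S}$ with $\alpha\leftrightarrow\beta$. Multiplying the two chains, we find

$$
\boxed{\ \sqrt{2\Delta_{\mathcal T}\Delta_{\mathcal S}}\ \le\ \Delta_*\ \le\ \sqrt{2\Delta_{\mathcal T}\Delta_{\mathcal S}}+\sqrt2 .\ }\tag{2.9}
$$

For $\alpha\beta<1$ the upper estimate is immediate.

Finally, use $q\sinh z\ge\sinh qz$ in (2.8), with $q=2\sqrt{\gamma(1-\gamma)}\le1$. This gives $r_M/2c\ge\cosh^2(\Delta_*/\sqrt2)$, with equality at $\alpha=\beta$. Thus (2.7) implies the mass bounds

$$
\boxed{\ M\ge2\mathcal S\mathcal T\cosh(\sqrt2\,\Delta)\ \ \text{(static)},\qquad M\ge\tfrac23\mathcal S\mathcal T\big(1+2\cosh(\sqrt2\,\Delta)\big)\ \ \text{(rotating)}.\ }\tag{2.10}
$$

## 3 Black holes in Einstein-Maxwell-scalar theory

### 3.1 A family of solutions

For spherical solutions $\nu=\omega=0$, and the gauge fields enter through the black hole potential $V(\phi)$, a positive quadratic form in the charges. With $'=d/d\xi$, the standard equations [13, 14] read

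$$
r''=-\tfrac12|\phi'|^2\,r,\qquad \Big(\frac{Dr'}r\Big)'=1-\frac V{r^2},\qquad \nabla_\xi(D\phi')=\frac{\operatorname{grad}V}{r^2}.\tag{3.1}
$$

For one gauge field with magnetic charge, $V\propto f(\phi)$. Any smooth positive $V$ therefore comes from a theory (2.1).

Take one canonically normalized scalar, and rescale lengths so that $c=1$. For $\alpha,\beta>0$ and $w\ge1$, define

$$
r_h=2w\big(\gamma e^\beta+(1-\gamma)e^{-\alpha}\big),\qquad a_1=r_he^{-\beta},\qquad a_2=r_he^{\alpha}.
$$

With $H_i=\xi-1+a_i$ and $L=\log(H_2/H_1)$, consider

$$
\begin{aligned}
r&=H_1^\gamma H_2^{1-\gamma},\qquad\qquad \phi=\sqrt{2\gamma(1-\gamma)}\;L,\\
V&=\gamma\,a_1(a_1-2)\,e^{2(1-\gamma)L}+(1-\gamma)\,a_2(a_2-2)\,e^{-2\gamma L}.
\end{aligned}\tag{3.2}
$$

The first equation in (3.1) holds because $r''/r=-\gamma(1-\gamma)L'^2$. The other two follow from $(D/H_i)'=1-a_i(a_i-2)/H_i^2$. Solutions of this type, with a coupling made of two exponentials, were constructed by Fan and Lü [15]. We need them in the range $a_1<2$, where one coefficient is negative.

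One finds

$$
r(1)=r_h,\qquad \frac{r'(1)}{r(1)}=\frac\gamma{a_1}+\frac{1-\gamma}{a_2}=\frac1{2w},\qquad M+1=\gamma a_1+(1-\gamma)a_2 .\tag{3.3}
$$

In particular $a_1<2w<a_2$. By (3.1), the horizon value of the potential is $V_h=r_h^2(1-1/w)$.

For $w>1$, $V$ is positive on the whole range $0\le L\le\ell$ covered by the solution. This is clear if $a_1\ge2$. If $a_1<2$, then $e^{2\gamma L}V$ decreases with $L$ and is still positive at the horizon. Extending $V$ outside this range as a smooth positive function, we obtain a regular black hole of a theory (2.1).

### 3.2 Approaching the maximal distance

These solutions have $\Delta=\sqrt{2\alpha\beta}$. By (3.3), their entropy distance is the one in (2.6), while their temperature distance exceeds the one in (2.6) by $\log w$.

Given positive $\Delta_{\mathcal T}$ and $\Delta_{\mathcal S}$, choose $1<w<e^{\Delta_{\mathcal T}}$ and solve (2.6) for the pair $(\Delta_{\mathcal T}-\log w,\Delta_{\mathcal S})$. After restoring $c$, the black hole has the prescribed $M,\mathcal S,\mathcal T$, and

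$$
\Delta=\Delta_*(\Delta_{\mathcal T}-\log w,\ \Delta_{\mathcal S})\ \xrightarrow[\ w\to1\ ]{}\ \Delta_*(\Delta_{\mathcal T},\Delta_{\mathcal S}).
$$

This proves the converse part of the main result.

### 3.3 Single-charge dilaton black holes

For $a_1=2$, the family reduces to the dilaton black holes [16, 17] with $V\propto e^{-2\lambda\phi}$ and $\gamma/(1-\gamma)=2\lambda^2$. They have $\Delta_{\mathcal T}=\beta$ and $\Delta_{\mathcal S}=\alpha+O(1)$, so

$$
\Delta=2\lambda\,\Delta_{\mathcal T}=\frac{\Delta_{\mathcal S}}\lambda+O(1)=\sqrt{2\Delta_{\mathcal T}\Delta_{\mathcal S}}+O(1).\tag{3.4}
$$

Their extremal limits fall into three different regions of the classification in [1], with vanishing, finite or diverging temperature. All three saturate (2.7) up to a constant.

## 4 Rotating multi-charge black holes

We now prove (2.7) for an arbitrary black hole. We keep $c=1$, and all integrals run over $1\le\xi<\infty$.

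### 4.1 Three sum rules

Define

$$
u=\log\frac r{\xi+1},\qquad \mathcal L=\partial_\xi D\partial_\xi+\partial_\eta(1-\eta^2)\partial_\eta,\qquad P_{ab}=u_au_b+\tfrac12G_{ij}\phi^i_a\phi^j_b+K_{ab},
$$

where subscripts on fields denote derivatives. The positive semidefinite tensor $K_{ab}$ collects the gauge fields and the rotation. Its trace splits as

$$
DK_{\xi\xi}+(1-\eta^2)K_{\eta\eta}=E+W,\qquad E,W\ge0,
$$

where $E$ is the gauge field part, and $W=0$ for static solutions. As shown in the Appendix, the field equations imply

$$
\begin{aligned}
\mathcal Lu&=-(E+2W),\\
\xi\nu_\xi+\eta\nu_\eta&=DP_{\xi\xi}-(1-\eta^2)P_{\eta\eta}-2u_\xi,\\
D\nu_{\xi\xi}+\big((1-\eta^2)\nu_\eta\big)_\eta&=2(E+2W)+4u_\xi-2DP_{\xi\xi}.
\end{aligned}\tag{4.1}
$$

Introduce the averages

$$
p=-\langle u_\xi\rangle,\qquad g=\langle\nu\rangle,\qquad n=\langle P_{\xi\xi}\rangle,\qquad B=\langle(1-\eta^2)P_{\eta\eta}\rangle,\qquad v=p-\tfrac12g' .
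$$

Since $\nu$ vanishes on the axis, $\langle\eta\nu_\eta\rangle=-g$. The averaged equations are then

$$
(Dp)'=\langle E+2W\rangle,\qquad \xi g'-g=Dn-B+2p,\qquad n=v'+\frac{2p}{\xi+1}.\tag{4.2}
$$

At infinity, both $Dp$ and $Dv$ tend to $M-1$, and $\xi g\to0$. In particular,

$$
\int\langle E+2W\rangle=M-1\ge0 .\tag{4.3}
$$

On the horizon, (2.3) says $2u+\nu=2\Delta_{\mathcal T}$. Together with the second equation of (4.2) at $\xi=1$, this gives

$$
g(1)=2\Delta_{\mathcal T}-2\!\int\! p,\qquad \int v=\Delta_{\mathcal T},\qquad 2v(1)=B(1)-g(1).
$$

The last two equations of (4.2) also combine into $Dn+B=(2Dv+\xi g)'-2p$. We integrate the third equation of (4.2) by parts against $\xi+1$ and $\xi-1$, and integrate this last identity directly. The result is

$$
\boxed{\
\begin{aligned}
\int(\xi+1)\,n&=\Delta_{\mathcal T}-B(1),\\
\int(\xi-1)\,n&=2\int\frac{\xi-1}{\xi+1}\,p-\Delta_{\mathcal T},\\
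\int(Dn+B)&=2(M-1)-2\Delta_{\mathcal T}.
\end{aligned}\ }\tag{4.4}
$$

The third rule is a stationary version of the Brill-type mass formulae of [18, 19].

### 4.2 A weighted inequality

Let $\varepsilon=\frac12\langle|\phi_\xi|^2\rangle$. Since $\langle u_\xi^2\rangle\ge p^2$, we have

$$
n\ge\varepsilon+p^2,\qquad Dn+B\ge D(\varepsilon+p^2)+\langle E+W\rangle .
$$

By (4.3), $\int\langle E+W\rangle$ equals $M-1$ in the static case and is at least $(M-1)/2$ in general. This is the origin of the constant $s$. The third sum rule now gives

$$
\int D(\varepsilon+p^2)\le m-2\Delta_{\mathcal T},\qquad m\equiv s(M-1)=2\big(e^{\Delta_{\mathcal T}+\Delta_{\mathcal S}}-1\big).\tag{4.5}
$$

For constants $b_\pm\ge0$, define

$$
k=D+b_+(\xi+1)+b_-(\xi-1),\qquad p_0=\frac{b_-(\xi-1)}{(\xi+1)\,k}.
$$

Add $b_+$ times the first sum rule and $b_-$ times the second to (4.5). Using $B(1)\ge0$ and completing the square in $p$, we obtain

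$$
\boxed{\ \int k\,\big[\varepsilon+(p-p_0)^2\big]\ \le\ \mathcal F\equiv m+(b_+-b_--2)\Delta_{\mathcal T}+\int k\,p_0^2 .\ }\tag{4.6}
$$

The number $\mathcal F$ depends on the black hole only through $\Delta_{\mathcal T}$ and $\Delta_{\mathcal S}$.

A spherical solution has $n=\varepsilon+p^2$ and $B=E=V/r^2$. In that case the only term we have dropped is $b_+B(1)$, so the two sides of (4.6) differ exactly by $b_+V_h/r_h^2$.

### 4.3 Vanishing distances

The first sum rule shows that $\Delta_{\mathcal T}\ge0$, with equality only if $\phi_\xi\equiv0$.

For $\Delta_{\mathcal S}$, choose $b_+=0$ and $b_-=m$, so that $k=(\xi-1)(\xi+1+m)$. Then

$$
\int kp_0^2=m^2\!\int\frac{\xi-1}{(\xi+1)^2(\xi+1+m)}=(m+2)\log\Big(1+\frac m2\Big)-m ,
$$

and hence $\mathcal F=(m+2)\Delta_{\mathcal S}$. By (4.6), $\Delta_{\mathcal S}\ge0$, again with equality only if $\phi_\xi\equiv0$. This proves (2.7) when one of the distances vanishes.

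### 4.4 The optimal weight

Suppose both distances are positive, and determine $\alpha,\beta$ from (2.6). Let $r_*,\phi_*$ be the profile (3.2) with these parameters and $w=1$. Its static distances equal the $\Delta_{\mathcal T},\Delta_{\mathcal S}$ of the given black hole, whether or not that black hole rotates. We choose

$$
k=H_1H_2 .
$$

This weight is allowed, because $a_1<2<a_2$ implies

$$
b_+=\tfrac12k(1)=\tfrac12a_1a_2>0,\qquad b_-=-\tfrac12k(-1)=\tfrac12(2-a_1)(a_2-2)>0 .
$$

The weight has two properties. First, $\phi_*'=-C/k$ for a constant $C>0$, so $\Delta_*=C\int k^{-1}$.

Second, $p_*=1/(\xi+1)-r_*'/r_*$ coincides with $p_0$. Indeed,

$$
(\xi+1)\,k\,p_*=k-(\xi+1)\big(\gamma H_2+(1-\gamma)H_1\big)
$$

is a polynomial of degree at most one. It vanishes at $\xi=1$ by (3.3), and equals $-2b_-$ at $\xi=-1$. It is therefore $b_-(\xi-1)$.

Now keep $k$ fixed and apply (4.6) to the solutions (3.2) with $w>1$. The two sides differ by $b_+(1-1/w)$, and the integrands are $O(\xi^{-2})$ uniformly as $w\to1$. In the limit we learn that

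$$
\mathcal F=\frac12\int k\,\phi_*'^2=\frac{C^2}2\int\frac1k .
$$

Return to the given black hole. For each $\eta$, the distance $d(\phi(c,\eta),\phi_\infty)$ is at most the length $\int|\phi_\xi|$. The Cauchy–Schwarz inequality and (4.6) give

$$
\Delta^2\le\int\frac1k\ \int k\,\langle|\phi_\xi|^2\rangle\ \le\ 2\mathcal F\int\frac1k=\Big(C\int\frac1k\Big)^2=\Delta_*^2 .
$$

This completes the proof of (2.7). The argument also bounds the lengths of the trajectories, which can exceed the geodesic distance.

Rotation raises $\Delta_{\mathcal S}$ by less than $\log\frac32$ at given $M,\mathcal S,\mathcal T$. It therefore leaves the leading growth in (2.9) unchanged when both distances are large. The constant $s=3/2$ cannot be lowered. For Kerr, $r_h=\sqrt{2M(M+c)}=2c+\frac32(M-c)+O((M-c)^2)$, so a smaller $s$ would make $\Delta_{\mathcal S}$ negative at slow rotation.

## 5 Thermodynamic limits in $\mathcal N=2$ supergravity

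### 5.1 Gauge couplings with bounded slope

Suppose that, for every real charge vector,

$$
|\operatorname{grad}V|\le2\lambda V.\tag{5.1}
$$

Then every spherical black hole obeys

$$
\boxed{\ \frac{\Delta_{\mathcal S}}\lambda\ \le\ \Delta\ \le\ 2\lambda\,\Delta_{\mathcal T}.\ }\tag{5.2}
$$

By (3.4), neither coefficient can be improved.

For the upper bound, integrate the scalar equation in (3.1) from the horizon and use $(Du')'=-V/r^2$. This gives $|\phi'|\le-2\lambda u'$. A second integration gives $\Delta\le2\lambda u(c)=2\lambda\Delta_{\mathcal T}$.

For the lower bound we may assume non-zero charge, since the neutral solution is Schwarzschild. The first two equations of (3.1) give

$$
V=(r-\xi r')^2-c^2r'^2+\tfrac12Dr^2|\phi'|^2 .
$$

At infinity, $V_\infty\ge M^2-c^2=r_M(r_M-2c)$. Concavity of $r$ implies $r'\ge1$, so $V_h\le r_h(r_h-2c)$. Since $r_M\ge r_h$, we conclude that $e^{2\lambda\Delta}\ge V_\infty/V_h\ge r_M^2/r_h^2$.

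The upper bound also holds at the poles of a rotating horizon, provided the moduli space is complete, simply connected and non-positively curved. On such a space, $h=\sqrt{d(\phi,\phi_\infty)^2+\delta^2}$ is smooth and convex, with $|\operatorname{grad}h|\le1$. The scalar equation (A.2) and condition (5.1) then give

$$
\mathcal Lh\ge-2\lambda E\ge2\lambda\,\mathcal Lu .
$$

The operator $\mathcal L$ is the Laplacian on rotationally invariant functions on $H^2\times S^2$, where the horizon and the axis are interior loci. The maximum principle gives $h-2\lambda u\le\delta$, its value at infinity. Letting $\delta\to0$, we get $d(\phi,\phi_\infty)\le2\lambda u$ everywhere. At the poles $\nu=0$, so $u=\Delta_{\mathcal T}$.

### 5.2 The $STU$ model

The moduli space is a product of three hyperbolic planes. A duality transformation brings any geodesic to one with vanishing axions, and preserves condition (5.1). With $y_i=|\operatorname{Im}z^i|$, the metric along such a geodesic is $\frac12\sum_i(d\log y_i)^2$. The potential is a sum of monomials $y_1^{\pm1}y_2^{\pm1}y_3^{\pm1}$ with non-negative coefficients, as follows from the gauge kinetic matrix in Appendix A of [1]. Hence (5.1) holds with $\lambda=\sqrt{3/2}$.

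The internal volume $\mathcal V=y_1y_2y_3$ satisfies $|\operatorname{grad}\log\mathcal V|=\sqrt6$. The upper bound in (5.2) therefore yields

$$
\boxed{\ \big(16\pi\mathcal S\mathcal T^2\big)^3\ \le\ \frac{\mathcal V_h}{\mathcal V_\infty}\ \le\ \big(16\pi\mathcal S\mathcal T^2\big)^{-3}.\ }\tag{5.3}
$$

This holds with all eight charges, on spherical horizons and at the poles of rotating ones. At fixed asymptotic moduli, a Kaluza-Klein or winding tower can thus become parametrically light there only if $\mathcal S\mathcal T^2\to0$.

In the other direction, (5.2) shows that a spherical black hole with $\mathcal S\to0$ and $M$ bounded away from zero reaches infinite distance, at any temperature. This extends the small black hole examples of [1, 20] to every theory satisfying (5.1).

The bound (5.3) requires a correction to Section 4.3.2 of [1]. There, curves of constant $\mathcal S\mathcal T^2$ are followed to $\mathcal T\to0$ and $\mathcal T\to\infty$, and $\mathcal V_h$ is found to vanish or diverge. This cannot happen, for a different reason at each end.

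- As $\mathcal T\to0$, the parameter $c=2\mathcal S\mathcal T$ diverges, so the extremal formula for the volume does not apply. The exact formula of [1] at fixed $q_0$ tends to the constant $16\pi\mathcal S\mathcal T^2\,\mathcal V_\infty$.
- As $\mathcal T\to\infty$, the entropy would tend to zero. But $\mathcal S\ge\pi V_h\ge\pi V_\infty e^{-2\lambda\Delta}$ is bounded away from zero when a non-zero charge is held fixed. The curve therefore leaves the space of solutions.

The temperature dualities that [1] extracts from these curves are thus not realized along them. The extremal relations between volume and entropy in [1] are unaffected.

### 5.3 A thermodynamic duality

There is nevertheless an exact duality, and it does not depend on the model. Equations (2.6) are symmetric under $\alpha\leftrightarrow\beta$, so

$$
\Delta_*(\Delta_{\mathcal T},\Delta_{\mathcal S})=\Delta_*(\Delta_{\mathcal S},\Delta_{\mathcal T}).
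$$

At fixed $M$ and $c$, exchanging the two distances acts as

$$
\boxed{\ \mathcal T\ \longleftrightarrow\ \frac1{(4\pi r_M)^2\,\mathcal T},\qquad \mathcal S\ \longleftrightarrow\ \frac{(2\pi c\,r_M)^2}{\mathcal S}.\ }\tag{5.4}
$$

A large cold black hole and its small hot image have the same bound on their reach in moduli space. On the asymptotic relations (3.4), the exchange acts as $\lambda\leftrightarrow1/(2\lambda)$, whose fixed point is the heterotic coupling $\lambda=1/\sqrt2$. This is a symmetry of the bound. We do not claim that it identifies black holes within one theory.

## 6 Conclusion

The field distance probed by a black hole is controlled by the geometric mean of two thermodynamic distances. For static black holes we found the exact maximum at given mass, entropy and temperature. The same function bounds rotating black holes after a bounded shift of the entropy distance.

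Both distances are needed. By (2.9), $\Delta_*$ diverges when either one diverges while the other stays fixed and positive. In particular, the finite distance found in [1] for $\mathcal T\to0$ at finite entropy is a property of the models studied there, and does not hold uniformly over all theories.

Three questions remain open. We have not determined the exact maximum at fixed non-zero angular momentum. We have not treated horizons without axial symmetry. Finally, all results hold at the two-derivative level. The distances are scale invariant, so a given solution can be enlarged until higher-derivative terms are negligible, but those terms will matter for small black holes of fixed charge.

## Appendix A: Reduction along the axial direction

We use the following result of Breitenlohner, Maison and Gibbons [13]. Reduce (2.1) along a spacelike Killing vector, with $ds^2=e^{2\psi}(d\varphi+A)^2+e^{-2\psi}ds_3^2$, and dualize all vectors. The result is three-dimensional gravity coupled to a harmonic map $\Phi$, with $R_{ab}=2\mathcal G(\partial_a\Phi,\partial_b\Phi)$. The target metric is positive definite:

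$$
\mathcal G=d\psi^2+\tfrac12G_{ij}d\phi^id\phi^j+e^{-2\psi}\,d\zeta^T\mathcal M(\phi)\,d\zeta+e^{-4\psi}\,\Theta^2 .\tag{A.1}
$$

Here $\zeta$ are suitably normalized electric and magnetic potentials, and $V=Q^T\mathcal MQ$ for a charge vector $Q$. The twist form $\Theta$ is dual to $e^{4\psi}dA$. As a form on the target it involves only $\zeta$ and the twist potential.

The tensor $K_{ab}$ is the pull-back of the last two terms of (A.1), and $E$ and $W$ are their respective traces. For a spherical solution, $\zeta=Q\eta$ and $\Theta=0$, so $K_{\xi\xi}=0$ and $E=V/r^2$.

Put $c=1$, $\xi=\cosh\sigma$, $\eta=\cos\theta$ and $a=\log r$. For the metric (2.2),

$$
ds_3^2=-\rho^2dt^2+e^{2\Gamma}(d\sigma^2+d\theta^2),
$$

$$
\rho=\sinh\sigma\sin\theta,\qquad\psi=a+\log\sin\theta,\qquad\Gamma=2a+\nu+\log\sin\theta .
$$

The harmonic map equations for $\psi$ and $\phi$ are

$$
\mathcal L\psi=-E-2W,\qquad \nabla_\xi(D\phi_\xi)+\nabla_\eta\big((1-\eta^2)\phi_\eta\big)=\operatorname{grad}_\phi E .\tag{A.2}
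$$

Since $\mathcal L\log\sin\theta=-1$ and $\mathcal L\log(\xi+1)=1$, we have $\mathcal L\psi=\mathcal Lu$. This gives the first line of (4.1).

The combinations $R_{\sigma\sigma}\mp R_{\theta\theta}$ of the Einstein equations are

$$
\Gamma_\sigma\coth\sigma-\Gamma_\theta\cot\theta-1=\mathcal G_{\sigma\sigma}-\mathcal G_{\theta\theta},\qquad -\Gamma_{\sigma\sigma}-\Gamma_{\theta\theta}=\mathcal G_{\sigma\sigma}+\mathcal G_{\theta\theta}.
$$

Substitute $\Gamma$ and $\psi$, and use

$$
Da_\xi^2-2\xi a_\xi+1=Du_\xi^2-2u_\xi,\qquad \mathcal La=1-E-2W .
$$

The first combination becomes the second line of (4.1). The second combination becomes

$$
D\nu_{\xi\xi}+\xi\nu_\xi+(1-\eta^2)\nu_{\eta\eta}-\eta\nu_\eta=2(E+2W)+2u_\xi-DP_{\xi\xi}-(1-\eta^2)P_{\eta\eta}.
$$

Subtracting the second line of (4.1) from this equation gives the third line.
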